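\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Minimal width in Sobolev spaces]{On general position of cubical skeleta and the minimal width of neural networks in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:[0,1]^n\to\R^m$ be a Sobolev map. We ask how wide a feedforward neural network of unrestricted depth must be in order to approximate $f$, together with its first derivatives, in $L^p$. For each finite $p$ we give the exact answer for all but finitely many pairs $(n,m)$. For leaky ReLU and the usual smooth monotone activations, the minimal width is $\max\{n,m\}$ if $n\neq m$ and $n+1$ if $n=m$. We first reduce the question to one about low-dimensional skeleta of cubical complexes, and then use general position to prove a Sobolev version of the Whitney embedding theorem. A linking number obstruction shows that the range of exponents is sharp: if $n\ne m\le 2n$, then width $d=\max\{n,m\}$ suffices for $p<\lfloor d/2\rfloor$ and does not suffice for $p>\lfloor d/2\rfloor$.
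\end{abstract}

\maketitle

\section{Introduction}

A neural network can make up for many shortcomings by being deep, but not for being too narrow. Information that does not fit through a hidden layer is lost, and a layer that only just fits its input has little room to change the topology of that input. For each notion of approximation there is therefore a \emph{minimal width}, below which networks of arbitrary depth fail to be universal.

This paper concerns the following question: \emph{What is the minimal width if the derivatives of the target must be approximated along with its values?}

The question matters because derivatives often appear in the loss. This is the case in Sobolev training \cite{Czarnecki} and in variational solvers for partial differential equations \cite{EYu}. Such losses average the error over the domain, so the relevant space is $W^{1,p}$ with $p$ finite, most often $H^1=W^{1,2}$.

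Much is known on either side of this setting. Let $Q=[0,1]^n$, and consider targets $Q\to\R^m$. In $L^p$ the problem is solved: following Park--Yun--Lee--Shin \cite{Park}, the minimal width was shown to be $\max\{n,m,2\}$ by Cai \cite{Cai} for leaky ReLU and by Kim--Min--Park \cite{KMP} for ReLU. In the uniform norm, topology intervenes. Width $n$ is never enough \cite{HaninSellke, Johnson}, and width $m$ is not enough if $n<m\le 2n$ \cite{KMP}. The general upper bounds are $n+m$ \cite{HaninSellke} and, for leaky ReLU, $\max\{2n+1,m\}$ \cite{Hwang1}. See also \cite{ChuWeinkove} for a connection with immersions of projective spaces.

The work closest to ours is that of Hwang \cite{Hwang2}, who studied the approximation of $C^1$ maps in $W^{1,\infty}$. He obtained the upper bound $\min\{n+m,\max\{2n+1,m\}\}$ and showed that it is attained in certain dimensions, such as $n=m=8$. These results place the minimal width for $W^{1,p}$ somewhere between
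\[
\max\{n,m\}\qquad\text{and}\qquad\min\{n+m,\max\{2n+1,m\}\},
\]
and we know of no better general bounds for finite $p$. The two ends differ by a factor of two when $n=m$.

To state our results, let $w_p(n,m)$ be the least $w$ for which networks of width at most $w$, with a given locally Lipschitz activation $\sigma$, are dense in $W^{1,p}(Q;\R^m)$. Throughout, $1\le p<\infty$. We call $\sigma$ \emph{admissible} if it is a leaky ReLU, or if it is smooth and not affine on some open interval. Thus tanh, the sigmoid, softplus, ELU and GELU are admissible. Set
\[
w_*(n,m):=\begin{cases}\max\{n,m\}& n\ne m,\\ n+1& n=m,\end{cases}
\qquad
\kappa(p):=\begin{cases}2p+1& p\in\{2,3,4,\dots\},\\ 2\lfloor p\rfloor+2&\text{otherwise.}\end{cases}
\]
Our main result closes the gap above for all but finitely many $(n,m)$, whatever the value of $p$.

\begin{theorem}\label{thm:exact}
Let $\sigma$ be admissible and nondecreasing. If $w_*(n,m)\ge\kappa(p)$, then
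\[
w_p(n,m)=w_*(n,m).
\]
In particular, this is the minimal width in $H^1$ whenever $\max\{n,m\}\ge5$.
\end{theorem}

For example, maps $[0,1]^8\to\R^8$ require width $16$ in $W^{1,\infty}$, but exactly width $9$ in $W^{1,p}$ for every $p\le4$. The upper bound does not use monotonicity:

\begin{theorem}\label{thm:upper}
If $\sigma$ is admissible, then $w_p(n,m)\le\max\{w_*(n,m),\kappa(p)\}$.
\end{theorem}

Behind it lies a statement that does not mention networks. Whitney's theorem says that embeddings are dense among maps $Q\to\R^w$ when $w>2n$. In $W^{1,p}$, the exponent takes over the role of the dimension, and codimension one is enough.

\begin{theorem}\label{thm:whitney}
Let $w\ge\kappa(p)$.
\begin{enumerate}
\item If $n<w$, the restrictions to $Q\times\{0\}$ of diffeomorphisms of $\R^w$ are dense in $W^{1,p}(Q;\R^w)$.
\item If $m<n=w$, the maps formed by the first $m$ components of diffeomorphisms of $\R^w$ are dense in $W^{1,p}(Q;\R^m)$.
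\end{enumerate}
\end{theorem}

The restriction on $p$ reflects a real obstruction:

\begin{theorem}\label{thm:lower}
Let $\sigma$ be nondecreasing, and let $d=\max\{n,m\}$. Then $w_p(n,m)\ge w_*(n,m)$. If $m\le 2n$, and either $p>\lfloor d/2\rfloor$ or $d\le3$, then $w_p(n,m)\ge d+1$.
\end{theorem}

Our results decide whether width $d$ is universal for all $n$, $m$ and $p$, apart from the single exponent $p=d/2$ for even $d\ge4$, which we leave open (Corollary \ref{cor:threshold}). For scalar output and $n\ge4$, the minimal width jumps from its $L^p$ value $n$ to its uniform value $n+1$ as $p$ crosses $\lfloor n/2\rfloor$. This happens well before $W^{1,p}$ convergence implies uniform convergence.

Several ingredients have a history. Linking numbers were used by Ren--Lim \cite{RenLim} to obstruct uniform approximation by narrow networks. They also produce the exponent $\lfloor n/2\rfloor$ in the theorem of Hencl--Mal\'y \cite{HenclMaly} on the sign of the Jacobian of a Sobolev homeomorphism, for which Campbell--Hencl--Tengvall \cite{CHT} gave counterexamples below that exponent. The passage from networks to diffeomorphisms follows the strategy of \cite{Hwang1,Hwang2}. Radial extension from the $\lfloor p\rfloor$--skeleton of a grid goes back to Federer--Fleming \cite{FF} and is central to the work of Bethuel \cite{Bethuel} and Hang--Lin \cite{HangLin} on Sobolev maps into manifolds. We use it to cut the domain along the self-intersections of the target, until only disjoint boxes and a $\lfloor p\rfloor$--dimensional complex are left.

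Section \ref{sec:layers} contains everything we need about networks. Sections \ref{sec:cubical} and \ref{sec:trans} set up the cutting procedure and recall the necessary differential topology. The main construction is in Section \ref{sec:shears}. We prove Theorems \ref{thm:upper} and \ref{thm:whitney} in Section \ref{sec:universal}, and Theorems \ref{thm:exact} and \ref{thm:lower} in Section \ref{sec:obstructions}.

\section{Layer maps and diffeomorphisms}\label{sec:layers}

We use the following conventions.
\begin{itemize}
\item ``Smooth'' means $C^\infty$, and diffeomorphisms and embeddings are smooth.
\item For $w\ge\max\{n,m\}$, the map $\iota:\R^n\to\R^w$ is $x\mapsto(x,0)$, and $\pi:\R^w\to\R^m$ is the projection onto the first $m$ coordinates.
\item A \emph{leaky ReLU} is a function $t\mapsto\max\{t,\alpha t\}$ with fixed $0<\alpha<1$.
\end{itemize}

\begin{definition}
A \emph{network} with activation $\sigma$ is a composition
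\[
A_L\circ\sigma\circ A_{L-1}\circ\dots\circ\sigma\circ A_0,\qquad L\ge1,
\]
where the $A_i$ are affine maps between Euclidean spaces and $\sigma$ acts on each coordinate. Its \emph{width} is the largest dimension in which $\sigma$ is applied.
\end{definition}

Fix $w\ge2$. Say that a smooth map from an open subset of $\R^w$ to $\R^w$ is \emph{realizable} if, on each compact subset of its domain, it is a limit of networks of width at most $w$ in the norm $\sup|\cdot|+\Lip(\cdot)$. Compositions of realizable maps are realizable. Indeed, if networks $N_i$ approximate $G_i$, then $N_2\circ N_1$ is a network, and both terms of
\[
N_2\circ N_1-G_2\circ G_1=(N_2-G_2)\circ N_1+(G_2\circ N_1-G_2\circ G_1)
\]
are small, the second because $G_2$ is smooth.

\begin{lemma}\label{lem:ridge}
If $\sigma$ is admissible, then affine maps are realizable, and so is the shear
\[
S_\varphi(y):=(y_1+\varphi(y_2),y_2,\dots,y_w)
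\]
for every smooth $\varphi:\R\to\R$.
\end{lemma}

\begin{proof}
Note that $S_\varphi\circ S_{\varphi'}=S_{\varphi+\varphi'}$.

Suppose that $\sigma$ is a leaky ReLU (cf.\ \cite{Duan}). On a bounded interval, one neuron computes the identity as $\sigma(t+R)-R$. One neuron also computes $\sigma^{-1}(t)=-\sigma(-t)/\alpha$. Replace $y_2$ by $\sigma(y_2-b)$, add $c$ times the result to $y_1$, and then restore $y_2$. On a bounded set this computes $S_\varphi$ exactly for $\varphi=c\,\sigma(\cdot-b)$. Composing such maps and affine maps, we obtain all continuous piecewise affine $\varphi$. These approximate any smooth function in the Lipschitz norm on a bounded interval.

Otherwise, $\sigma$ is smooth near a point where $\sigma'\sigma''\ne0$. After affine changes of its input and output, one neuron computes a function $\tau(t)=t+t^2+O(t^3)$ that is smooth near $0$. Hence it also computes $\tau_\epsilon(t)=\tau(\epsilon t)/\epsilon=t+\epsilon t^2+O(\epsilon^2)$, for $\epsilon$ of either sign. The $j$--fold iterate of $\tau_{s/j}$ is an Euler scheme for $\dot t=t^2$, so it converges in $C^1_{\rm loc}$ to $\mu_s(t)=t/(1-st)$ on $\{st<1\}$. Likewise the $j$--fold iterate of $\tau_{1/j^2}$ converges to the identity. Thus affine maps are realizable, and so is the map that applies $\mu_s$ to $y_2$ alone.

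Apply $\mu_s$ to $y_2$, add $c$ times the result to $y_1$, and apply $\mu_{-s}=\mu_s^{-1}$ to $y_2$. This realizes $S_{c\mu_s}$. On a given bounded interval, the $C^1$--closed span of the $\mu_s$ with $|s|$ small contains their $s$--derivatives at $s=0$, hence all positive powers of $t$. Together with the constants, these span a dense subspace of $C^1$.
\end{proof}

The next result is a version of the first step in \cite{Hwang2}. We include a proof that covers our class of activations. It is a real analogue of Anders\'en's decomposition of volume-preserving maps into shears \cite{Andersen}.

\begin{proposition}\label{prop:networks}
Let $\sigma$ be admissible, let $w\ge w_*(n,m)$, and let $\Phi$ be a diffeomorphism of $\R^w$. Then $\pi\Phi\iota$ is a limit, in $W^{1,\infty}(Q;\R^m)$, of networks of width at most $w$.
\end{proposition}

\begin{proof}
We first make $\Phi$ preserve volume. For a smooth, nowhere zero function $J$ on $\R^w$, the map
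\[
\Gamma_J(y',y_w):=\Big(y',\int_0^{y_w}J(y',t)\,dt\Big)
\]
is an open embedding with Jacobian $J$, and it is the identity on $\{y_w=0\}$. By hypothesis, $w>m$ or $w>n$. In the first case, replace $\Phi$ by $\Gamma_J\circ\Phi$ with $J=\det D(\Phi^{-1})$. In the second, replace it by $\Phi\circ\Gamma_J^{-1}$ with $J=\det D\Phi$. Either way $\pi\Phi\iota$ is unchanged, and $\Phi$ becomes an embedding with Jacobian $1$ of a convex open neighborhood $V$ of $\iota Q$. It suffices to approximate $\Phi$ in $C^1$ near $\iota Q$ by realizable maps. After composing with an affine map, we may assume that $\Phi(0)=0$ and $D\Phi(0)=I$.

The volume-preserving embeddings $\Phi_t(y)=\Phi(ty)/t$ of $V$ form a smooth isotopy from the inclusion to $\Phi$. Its velocity field $v_t$ on $\Phi_t(V)$ is divergence-free. By the Poincar\'e lemma on $V$, the contraction of $v_t$ with the volume form equals $d\omega_t$ for a smooth family of $(w-2)$--forms $\omega_t$. Cutting off $\omega_t$, we obtain compactly supported divergence-free fields on $\R^w$ whose flow agrees with $\Phi_t$ near $\iota Q$.

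Extend these fields periodically with a large period, freeze them on short time intervals, and truncate their Fourier series. This changes the time-one map arbitrarily little in $C^1$ near $\iota Q$. Each resulting field is a finite sum of fields $a\cos(\xi\cdot y+\theta)$ with $a\cdot\xi=0$. By the product formula for flows, the time-one map is a $C^1$ limit of compositions of the maps $y\mapsto y+ta\cos(\xi\cdot y+\theta)$. Each of these is a translation or is linearly conjugate to some $S_\varphi$, so Lemma \ref{lem:ridge} applies.
\end{proof}

In the other direction we need only the following observation (cf.\ \cite{Johnson,Hwang1}).

\begin{lemma}\label{lem:homeo}
Let $\sigma$ be nondecreasing and $w\ge\max\{n,m\}$. Every network $\R^n\to\R^m$ of width at most $w$ is a locally uniform limit of maps $\pi\Phi\iota$, where $\Phi$ is a homeomorphism of $\R^w$.
\end{lemma}

\begin{proof}
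After adding unused neurons, the network has the form $\pi N\iota$, where all weight matrices of $N$ are $w\times w$. Perturb these to be invertible, and replace $\sigma(t)$ by the homeomorphism $\sigma(t)+\epsilon t$.
\end{proof}

\section{Cubical complexes and radial extensions}\label{sec:cubical}

From now on, $k:=\lfloor p\rfloor$. A \emph{cubical complex} $K$ of mesh $\delta$ is a finite set of closed faces of the cubes of the grid $\delta\mathbb{Z}^n$, called \emph{cells}, that contains all faces of each of its members. Its underlying set is $|K|$. The \emph{subdivision} $K_j$ is the complex of mesh $\delta/j$ with the same underlying set. A \emph{box} is a product of $n$ nondegenerate compact intervals.

\begin{definition}
A cell is \emph{large} if its dimension exceeds $p$, that is, if its dimension is at least $k+1$. A closed set $Z$ is \emph{thin in $K$} if $Z\cap P$ has measure zero in $P$ for every large cell $P$ of $K$.
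\end{definition}

We will measure errors on all cells at once, including those of low dimension. Let
\[
W(K):=\bigoplus_{P\in K}W^{1,p}(P;\R^l),
\]
where each cell carries the Lebesgue measure of its own dimension, and the summand for a vertex is $\R^l$. A Lipschitz map on $|K|$ defines an element of $W(K)$ by restriction.

In this section, $\E$ denotes any set of smooth maps $\R^n\to\R^l$ that is closed under precomposition with diffeomorphisms of $\R^n$. The two examples we need are
\[
\E_w:=\{\Phi\iota\mid \Phi\text{ is a diffeomorphism of }\R^w\}\qquad\text{and}\qquad\pi\E_w .
\]

\begin{definition}
An element of $W(K)$ is \emph{$\E$--approximable on $K$} if it lies in the closure of the image of $\E$ in $W(K)$.
\end{definition}

Let $P$ be a large cell, and let $r_P$ be the radial projection from the center of $P$ onto its boundary. The derivative of $r_P$ grows like the reciprocal of the distance to the center, which is $p$--integrable on $P$. Integration along rays shows that, for smooth $u$, the map $u\circ r_P$ lies in $W^{1,p}(P)$ and
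\begin{equation}\label{eq:cone}
\int_P|D(u\circ r_P)|^p\le C\delta\sum_{P'}\int_{P'}|D(u|_{P'})|^p,
\qquad
\int_P|u\circ r_P|^p\le C\delta\sum_{P'}\int_{P'}|u|^p .
\end{equation}
Here $P'$ runs over the facets of $P$, and $C$ depends only on $n$ and $p$. By continuity, the \emph{radial extension} $v\circ r_P$ is defined, and satisfies \eqref{eq:cone}, whenever $v$ is a limit of smooth maps on the facets of $P$.

\begin{lemma}\label{lem:cone}
Let $P$ be a large cell of $K$ that is not a face of any other cell. If $v$ is $\E$--approximable on $K\setminus\{P\}$, then its extension by $v\circ r_P$ is $\E$--approximable on $K$.
\end{lemma}

\begin{proof}
By \eqref{eq:cone}, it is enough to treat the restriction $v$ of a single map $u\in\E$. Identify $P$ with $[-1,1]^e\times\{0\}\subset\R^e\times\R^{n-e}$, where $e>p$, so that $r_P(x)=x/|x|_\infty$.

Choose increasing diffeomorphisms $\beta_j$ of $[0,\infty)$ such that
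\begin{itemize}
\item $\beta_j$ is linear near $0$ and is the identity on a neighborhood of $[1,\infty)$,
\item $\beta_j\to1$ and $\beta_j'\to0$ pointwise on $(0,1)$, and
\item $s\beta_j'(s)$ is bounded on $(0,1)$, uniformly in $j$.
\end{itemize}
For instance, round the corners of the polygonal graph through $(0,0)$, $(\frac1j,1-\frac2j)$ and $(1-\frac1j,1-\frac1j)$, continued along the diagonal. Let $\nu_j$ be the $\ell^{2j}$ norm on $\R^e$. Then
\[
c_j(x):=\beta_j(\nu_j(x))\,\frac{x}{\nu_j(x)}
\]
is a diffeomorphism of $\R^e$ with compact support in the interior of $P$. Almost everywhere on $P$ we have $c_j\to r_P$, $Dc_j\to Dr_P$ and $|Dc_j(x)|\le C/|x|$. By dominated convergence, $u\circ c_j\to u\circ r_P$ in $W^{1,p}(P)$.

Extend $c_j$ to $\R^n$ by
\[
(x,y)\longmapsto\big((1-\chi_j(y))x+\chi_j(y)c_j(x),\,y\big),
\]
where $0\le\chi_j\le1$ is a bump function with $\chi_j(0)=1$. This is a diffeomorphism, because for fixed $y$ its radial profile is a convex combination of $\beta_j$ and the identity. The interior of $P$ is disjoint from all other cells. So if $\chi_j$ has small enough support, the extension is the identity on those cells. The maps $u\circ c_j\in\E$ then converge to the required limit in $W(K)$.
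\end{proof}

The next lemma says that thin sets can be cut out of the domain, as long as the $k$--skeleton is kept.

\begin{lemma}\label{lem:remove}
Let $f:\R^n\to\R^l$ be smooth and let $Z$ be thin in $K$. Let $K_j'\subseteq K_j$ be the subcomplex obtained by deleting all large cells that meet $Z$. If $f$ is $\E$--approximable on every $K_j'$, then it is $\E$--approximable on $K$.
\end{lemma}

\begin{proof}
Starting from $f$ on $K_j'$, restore the deleted cells in order of increasing dimension, extending radially over each. By Lemma \ref{lem:cone}, the result $f_j\in W(K_j)$ is $\E$--approximable on $K_j$. On a restored cell $R$, induction on the dimension using \eqref{eq:cone} gives
\[
\int_R|Df_j|^p\le C\operatorname{vol}(R),\qquad |f_j-f|\le C/j\quad\text{a.e.\ on }R,
\]
with $C$ independent of $j$ and $R$.

Let $P$ be a cell of $K$. If $P$ is not large, then $f_j=f$ on $P$. If $P$ is large, the restored cells $R\subseteq P$ with $\dim R=\dim P$ lie within distance $C/j$ of the compact null set $Z\cap P$. Their total volume tends to zero, and $f_j=f$ on the rest of $P$. Hence elements of $\E$ that are close enough to $f_j$ in $W(K_j)$ converge to $f$ in $W(K)$.
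\end{proof}

\begin{definition}
A \emph{box cover} of $K$ is a union $B$ of finitely many pairwise disjoint boxes $B_a$ that contains every large cell of $K$. Given a set $\Omega$ and $\rho>0$, the cover is \emph{$(\Omega,\rho)$--fine} if every $B_a$ meets $\Omega$ and has diameter less than $\rho$.
\end{definition}

\begin{corollary}\label{cor:boxes}
Let $f$ be smooth and let $Z$ be thin in $K$. Suppose that for each compact $\Omega\subseteq|K|\setminus Z$ there is a $\rho>0$ with the following property: $f$ is $\E$--approximable on every cubical complex $L$ with $|L|\subseteq|K|$ that has an $(\Omega,\rho)$--fine box cover. Then $f$ is $\E$--approximable on $K$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:remove}, it suffices to treat each complex $K'=K_j'$. Let $\Omega$ be the union of its large cells, and choose $\rho$ accordingly. Let $Z'$ be a locally finite union of axis-parallel hyperplanes that contains no vertex of $K'$ and cuts $\R^n$ into open boxes of diameter less than $\rho$. Then $Z'$ is thin in $K'$.

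Apply Lemma \ref{lem:remove} again, to $K'$ and $Z'$. In each of the resulting complexes, the large cells lie in $\Omega\setminus Z'$. Those lying in a given component of $\R^n\setminus Z'$ can be enclosed in one closed box inside that component. These boxes form an $(\Omega,\rho)$--fine box cover.
\end{proof}

We will also need to pass between Lipschitz maps and smooth ones.

\begin{lemma}\label{lem:mazur}
Let $H:|K|\to\R^{l'}$ and $\psi:\R^{l'}\to\R^l$ be Lipschitz. There are smooth maps $\psi_j$ with $\Lip\psi_j\le\Lip\psi$ such that $\psi_j\circ H\to\psi\circ H$ in $W(K)$.
\end{lemma}

\begin{proof}
The mollifications of $\psi$, composed with $H$, converge uniformly to $\psi\circ H$ and have bounded Lipschitz constants. They therefore converge weakly in $W(K)$. By Mazur's lemma, suitable convex combinations converge in norm.
\end{proof}

\section{Transversality}\label{sec:trans}

\subsection{Classical results}
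We use two standard theorems.

\begin{proposition}[Parametric transversality, {\cite[Ch.~2, \S3]{GP}}]\label{prop:partrans}
Let $X$ be a smooth manifold and let $G:X\times\R^N\to\R^m$ be a submersion. For almost every $s\in\R^N$, the zero set of $G(\cdot,s)$ is empty or a submanifold of $X$ of codimension $m$.
\end{proposition}

\begin{proposition}[Disc theorem, {\cite[Ch.~8, \S3]{Hirsch}}]\label{prop:disc}
Let $w\ge\max\{n,2\}$, let $D$ be a finite disjoint union of closed $n$--discs, and let $g_0,g_1:D\to\R^w$ be embeddings, both orientation-preserving if $w=n$. Then $g_1=\Psi\circ g_0$ for a compactly supported diffeomorphism $\Psi$ of $\R^w$.
\end{proposition}

\subsection{Generic targets}
We apply parametric transversality to one cell at a time, as in \cite[\S4]{GL}.

\begin{lemma}\label{lem:generic}
Let $f:\R^n\to\R^m$ be smooth. For almost every linear map $\Lambda:\R^n\to\R^m$, the map $f_\Lambda=f+\Lambda$ has the following properties on each face $P$ of $Q$ of positive dimension, including $Q$ itself.
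\begin{enumerate}
\item For almost every $x\in P$, the matrix $Df_\Lambda(x)$ has rank $\min\{n,m\}$.
\item If $m>n$, then for almost every $x\in P$ there is no $y\in\R^n\setminus\{x\}$ with $f_\Lambda(y)=f_\Lambda(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $x$, the matrix $Df(x)+\Lambda$ has maximal rank for almost every $\Lambda$. So (i) follows from Fubini's theorem. For (ii), let $X$ be the manifold of pairs $(x,y)$ with $x$ in the interior of $P$ and $y\in\R^n\setminus\{x\}$. The map
\[
(x,y,\Lambda)\longmapsto f(x)-f(y)+\Lambda(x-y)
\]
is a submersion. By Proposition \ref{prop:partrans}, for almost every $\Lambda$ the pairs with $f_\Lambda(x)=f_\Lambda(y)$ form a manifold of dimension $\dim P+n-m<\dim P$. Its projection to $P$ has measure zero.
\end{proof}

\section{Shears and maps on skeleta}\label{sec:shears}

In this section, ``approximable'' means $\E_w$--approximable. If $H$ is approximable on $K$ and $\Psi$ is a diffeomorphism of $\R^w$ with bounded derivative, then $\Psi\circ H$ is approximable on $K$, since composition with $\Psi$ is continuous on $W(K)$.

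We now treat complexes that have a box cover. The plan is to turn $\iota$ into the target one coordinate at a time, in the spirit of Klee's trick \cite{Klee}. A shear can change one coordinate by any function of the other $w-1$. When $w\ge2k+2$, general position ensures that those $w-1$ coordinates separate the points of a $k$--complex.

\begin{proposition}\label{prop:skeleton}
Let $w\ge\max\{n,\kappa(p)\}$, and let $K$ be a cubical complex with a box cover $B=\bigcup B_a$. Let $F:\R^n\to\R^w$ be a smooth map such that
\begin{enumerate}
\item $F$ embeds a neighborhood of $B$, preserving orientation if $w=n$, and
\item $F(|K|\setminus B)\cap F(B)=\emptyset$.
\end{enumerate}
Then $F$ is approximable on $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: We move the boxes out of the way.} Enclose the boxes in slightly larger disjoint discs and apply Proposition \ref{prop:disc}. After composing $F$ with a compactly supported diffeomorphism, we may assume that $F=\iota$ on an open neighborhood $U$ of $B$. Let $S$ be the union of the cells of $K$ of dimension at most $k$, and set
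\[
M:=\{x\in|K|\mid F(x)\ne\iota(x)\}\subseteq S\setminus U .
\]
By (ii), the compact sets $F(|K|\setminus U)$ and $\iota(|K|\setminus U)$ miss $\iota B$. So the sets $\iota B_a$ have pairwise disjoint convex open neighborhoods $V_a\subset\R^w$ that miss both $F(M)$ and $\iota(M)$.

For $1\le i\le w$, let $q_i:\R^w\to\R^{w-1}$ delete the $i^{\rm th}$ coordinate, and let
\[
F^{(i)}:=(F_1,\dots,F_i,\iota_{i+1},\dots,\iota_w).
\]
Since $k<w-1$, the compact set $q_iF^{(i)}(S)$ has measure zero in $\R^{w-1}$. We can therefore choose points $z_a\in V_a$ and $r>0$ with
\begin{equation}\label{eq:far}
|q_iF^{(i)}(x)-q_iz_a|>3r\qquad\text{for all }x\in S\text{ and all }i,a .
\end{equation}
Let $\Theta$ be a diffeomorphism with compact support in $\bigcup V_a$ that contracts each $\iota B_a$ into the open ball of radius $r$ about $z_a$. It suffices to show that $\Theta F$ is approximable. Note that $\Theta F=\Theta\iota$ on $|K|\setminus M$, while $\Theta F=F$ and $\Theta\iota=\iota$ on $M$.

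\medskip
\emph{Step 2: We pass to simplexwise affine maps in general position.} Take the standard (Kuhn) triangulation of a fine subdivision of $K$. Let $G$ and $H$ be the simplexwise affine interpolants of $\Theta\iota$ and $\Theta F$. As the mesh tends to zero, they converge to these maps in $W^{1,\infty}$ on each cell of $K$. Put
\[
H^{(i)}:=(H_1,\dots,H_i,G_{i+1},\dots,G_w),\qquad 0\le i\le w .
\]
Perturb the values of $G$ and $H$ at the vertices, keeping $G=H$ at the vertices outside $M$. For each $i$, the coordinates of the images of the vertices under $q_iH^{(i)}$ can be varied independently. So an arbitrarily small perturbation achieves:
\begin{itemize}
\item[(a)] For $1\le i\le w$, the images under $q_iH^{(i)}$ of any $w$ or fewer distinct vertices are affinely independent.
\end{itemize}
Call a simplex \emph{moving} if it has a vertex in $M$. On all other simplices, $G=H$. A simplex of dimension greater than $k$ lies in one of the boxes and is not moving. If the mesh and the perturbation are small enough, then $q_iH^{(i)}$ maps such a simplex to within distance $r$ of some $q_iz_a$. By \eqref{eq:far}, it maps every moving simplex to distance more than $2r$ from all the $q_iz_a$. Hence:
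\begin{itemize}
\item[(b)] The images under $q_iH^{(i)}$ of a moving simplex and of a simplex of dimension greater than $k$ are disjoint.
\end{itemize}
We will show by induction that every $H^{(i)}$ is approximable. Since $H^{(w)}=H$ can be taken arbitrarily close to $\Theta F$, this will finish the proof.

\medskip
\emph{Step 3: The map $H^{(0)}=G$ is approximable.} Two points $x,y$ in intersecting cells of $K$ are joined in $|K|$ by a path of length at most $C|x-y|$, and disjoint cells are a definite distance apart. So $G-\Theta\iota$ has arbitrarily small Lipschitz constant on $|K|$ once the mesh and the perturbation are small. The fixed map $\Theta\iota$ is bi-Lipschitz. By Lipschitz extension, we may therefore write
\[
G=(\id+\psi)\circ\Theta\iota\quad\text{on }|K|,\qquad \psi:\R^w\to\R^w,\quad\Lip\psi\le\tfrac12 .
\]
For the smooth maps $\psi_j$ of Lemma \ref{lem:mazur}, each $\id+\psi_j$ is a diffeomorphism, and $(\id+\psi_j)\circ\Theta\iota\to G$ in $W(K)$.

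\medskip
\emph{Step 4: If $H^{(i-1)}$ is approximable, so is $H^{(i)}$.} Write
\[
T:=q_iH^{(i-1)}=q_iH^{(i)},\qquad g:=H_i-G_i,
\]
so that $H^{(i)}=H^{(i-1)}+g\,e_i$, where $e_i$ is the $i^{\rm th}$ basis vector.

We claim that $H^{(i-1)}+g'e_i$ is approximable for every piecewise linear function $g'$ on $|K|$ that is constant on the fibers of $T$. Indeed, $g'=\psi\circ T$ for a function $\psi$ whose graph is the compact polyhedron $(T,g')(|K|)$. So $\psi$ is piecewise linear, and it extends to a Lipschitz function on $\R^{w-1}$. With $\psi_j$ as in Lemma \ref{lem:mazur}, the shears $y\mapsto y+\psi_j(q_iy)e_i$ are diffeomorphisms with bounded derivative. They carry $H^{(i-1)}$ to maps converging to $H^{(i-1)}+g'e_i$, which proves the claim.

Now suppose that $T(x)=T(y)$ with $x\ne y$ and $g(x)\ne0$. Then $x$ lies in a moving simplex. By (b), both $x$ and $y$ lie in simplices of dimension at most $k$. Subtracting their barycentric coordinates gives a nontrivial affine dependence among the images of at most $2k+2$ vertices.

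\emph{Case 1: $w\ge2k+2$.} Such a dependence contradicts (a). So $g$ vanishes on every fiber of $T$ with more than one point, and the claim applies to $g'=g$.

\emph{Case 2: $w=2k+1$ and $p=k\ge2$.} By (a), the dependence involves all $2k+2$ vertices, and these vertices determine it up to scale. So $x$ and $y$ are interior points of two disjoint $k$--simplices, and they are determined by this pair of simplices. In particular there are only finitely many such points $x$. Each lies in the interior of a moving $k$--simplex, which is not a face of any larger simplex.

For $k\ge2$, a point in $\R^k$ has zero $k$--capacity. That is, there are functions equal to $1$ near the point, with arbitrarily small support and arbitrarily small $W^{1,k}$ norm. One can use truncated logarithms, and by interpolation one can take them piecewise linear. Subtracting multiples of these from $g$ gives piecewise linear functions $g'$, arbitrarily close to $g$ in $W(K)$, that vanish at the finitely many points $x$. If the supports are chosen inside $\{g\ne0\}$, then $g'$ vanishes on every fiber of $T$ with more than one point. The claim applies to each $g'$, and we let $g'\to g$.

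These two cases cover all $w\ge\kappa(p)$.
\end{proof}

\section{Almost injective maps and universal approximation}\label{sec:universal}

\begin{definition}
Let $F:\R^n\to\R^w$ be smooth and let $K$ be a cubical complex. A point $x\in|K|$ is \emph{simple} for $F$ on $K$ if $DF(x)$ is injective, with positive determinant when $w=n$, and $F(y)\ne F(x)$ for all $y\in|K|\setminus\{x\}$.
\end{definition}

\begin{proposition}\label{prop:simple}
Let $w\ge\max\{n,\kappa(p)\}$. If almost every point of every large cell of $K$ is simple for $F$ on $K$, then $F$ is $\E_w$--approximable on $K$.
\end{proposition}

\begin{proof}
Let $Z\subseteq|K|$ be the set of points that are not simple. We first check that $Z$ is closed. Suppose that points $x_j\in Z$ converge to a simple point $x$. The condition on $DF$ is open, so for large $j$ there are $y_j\ne x_j$ in $|K|$ with $F(y_j)=F(x_j)$. Every limit point of the $y_j$ equals $x$, which contradicts the injectivity of $F$ near $x$. Thus $Z$ is closed, and it is thin in $K$ by hypothesis.

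We verify the hypothesis of Corollary \ref{cor:boxes}. Let $\Omega$ be a compact set of simple points. The map $F$ is injective on $\Omega$ and is an immersion at each point of $\Omega$. So it embeds an open neighborhood $U$ of $\Omega$, which we can choose so that $F$ preserves orientation on $U$ if $w=n$. The compact sets $F(\Omega)$ and $F(|K|\setminus U)$ are disjoint. Choose $\rho$ so that the $\rho$--neighborhood of $\Omega$ lies in $U$ and its image misses $F(|K|\setminus U)$.

If $|L|\subseteq|K|$ and $B$ is an $(\Omega,\rho)$--fine box cover of $L$, then $B$ lies in this neighborhood. Both hypotheses of Proposition \ref{prop:skeleton} then hold for $L$, so $F$ is $\E_w$--approximable on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whitney}]
Let $K$ be the complex of all faces of $Q$. Smooth maps are dense in $W^{1,p}(Q)$, and $\Lambda$ in Lemma \ref{lem:generic} can be arbitrarily small. So it suffices to approximate a smooth map $f$ that has the properties listed in that lemma.

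(i) Here $f$ takes values in $\R^w$ with $w>n$. Almost every point of every large cell of $K$ is simple for $f$, and Proposition \ref{prop:simple} applies.

(ii) Here $m<n=w$. We cut the domain first, and choose the missing $n-m$ components afterwards. The set $Z\subseteq Q$ where $Df$ has rank less than $m$ is thin in $K$. We apply Corollary \ref{cor:boxes} with $\E=\pi\E_w$.

Let $\Omega\subseteq Q\setminus Z$ be compact. Each point of $\Omega$ has an open neighborhood on which $(f,\ell)$ is an orientation-preserving embedding, for some linear $\ell:\R^n\to\R^{n-m}$. Choose $\rho$ so that every set of diameter less than $\rho$ that meets $\Omega$ lies in one such neighborhood.

Let $B=\bigcup B_a$ be an $(\Omega,\rho)$--fine box cover of a complex $L$. For each $a$, pick an affine map $\ell_a$ such that $(f,\ell_a)$ is an orientation-preserving embedding near $B_a$. By adding constants to the $\ell_a$, we can make the sets $\ell_a(B_a)$ pairwise disjoint. Let $h:\R^n\to\R^{n-m}$ be smooth and equal to $\ell_a$ near $B_a$, and put $F=(f,h)$. Then $F$ is injective on $B$ and has positive Jacobian there.

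Let $S$ be the union of the cells of $L$ of dimension at most $k$. A point $x$ of a large cell of $L$ can fail to be simple for $F$ on $L$ only if $F(x)\in F(S)$. Since $F|_B$ is bi-Lipschitz, these points form a set of Hausdorff dimension at most $k$. Such a set has measure zero in every large cell. By Proposition \ref{prop:simple}, $F$ is $\E_w$--approximable on $L$. Hence $f=\pi F$ is $\pi\E_w$--approximable on $L$, as Corollary \ref{cor:boxes} requires.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $w=\max\{w_*(n,m),\kappa(p)\}$, and let $f\in W^{1,p}(Q;\R^m)$. If $w>n$, apply Theorem \ref{thm:whitney}(i) to $(f,0)$ and project. If $w=n$, then $m<n$ and Theorem \ref{thm:whitney}(ii) applies. In both cases $f$ is a $W^{1,p}$ limit of maps $\pi\Phi\iota$. By Proposition \ref{prop:networks}, each of these is a limit of networks of width at most $w$.
\end{proof}

\section{Obstructions to universality and applications}\label{sec:obstructions}

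\subsection{Linking numbers}
The construction above exploits the fact that $W^{1,p}$ convergence gives no uniform control on cells of large dimension. The obstruction comes from the control it does give in small dimensions.

\begin{lemma}\label{lem:slice}
Let $\Sigma$ be a finite union of compact smooth submanifolds of the interior of $Q$, possibly with boundary, each of dimension less than $p$ or at most $1$. If Lipschitz maps $u_j$ tend to $0$ in $W^{1,p}(Q)$, then a subsequence tends to $0$ uniformly on $\Sigma+t$, for almost every small $t\in\R^n$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $\sum_j\|u_j\|_{W^{1,p}}^p<\infty$. By Fubini's theorem, for almost every small $t$ the restrictions of the $u_j$ tend to $0$ in $W^{1,p}$ on each translated submanifold. In the stated dimensions, this norm controls the uniform norm.
\end{proof}

Let $C$ be a closed $(d-1)$--manifold of pairs of points, and let $g$ be a continuous map to $\R^d$ with $g(x)\ne g(y)$ for all $(x,y)\in C$. Write $\lambda_C(g)$ for the degree modulo $2$ of
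\[
C\to S^{d-1},\qquad (x,y)\mapsto\frac{g(x)-g(y)}{|g(x)-g(y)|}.
\]
This number is unchanged by uniformly small perturbations of $g$. When $C$ is a product of two spheres, it is the linking number of their images modulo $2$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Step 1: Width less than $d$ does not suffice.} This is well known \cite{Cai}, and in $W^{1,p}$ it is immediate. A network $N$ of width less than $n$ satisfies $\partial_vN=0$ for some unit vector $v$. But $\|\partial_v|x|^2\|_{L^p}$ is bounded below on the unit sphere, so a target with first component $|x|^2$ cannot be approximated. A network of width less than $m$ satisfies $\nabla(a\cdot N)=0$ for some unit vector $a$. In the same way, the target $(x_1,x_1^2,\dots,x_1^m)$ cannot be approximated.

\medskip
\emph{Step 2: If $n=m$, width $n$ does not suffice.} By Lemma \ref{lem:homeo}, a network $N$ of width at most $n$ is a locally uniform limit of homeomorphisms $\Phi_j$. We may assume that they all have the same degree $\epsilon=\pm1$. Suppose that $N$ is differentiable at $x$, with $\det DN(x)\ne0$. On a small ball about $x$, the degree of $N$ over $N(x)$ is the sign of $\det DN(x)$. For large $j$ it is also the degree of $\Phi_j$ on that ball over $N(x)$, which is $0$ or $\epsilon$. So $\epsilon\det DN\ge0$ almost everywhere.

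A $W^{1,p}$--convergent sequence has a subsequence whose derivatives converge almost everywhere. Hence the Jacobian of a limit of such networks cannot change sign. This excludes the target $((x_1-\frac12)^2,x_2,\dots,x_n)$, and proves $w_p(n,m)\ge w_*(n,m)$.

\medskip
\emph{Step 3: The linking obstruction.} Assume that $m\le2n$, and that $p>\lfloor d/2\rfloor$ or $d\le3$. By Step 2 we may assume that $n\ne m$, so $d\ge2$. Suppose, for a contradiction, that width $d$ is universal. Let $f$ be smooth, and let $\Sigma$ be a finite union of spheres or discs of dimension at most $\lfloor d/2\rfloor$ in the interior of $Q$. By Lemmas \ref{lem:slice} and \ref{lem:homeo}, $f$ is a uniform limit on $\Sigma$ of maps $\pi\Phi\iota$, with $\Phi$ a homeomorphism of $\R^d$. (The small translation is absorbed into $\Phi$.)

\emph{Case 1: $d=n$.} Let $\Sigma$ consist of two spheres $\Sigma_0,\Sigma_1$ of dimensions $\lfloor(d-1)/2\rfloor$ and $\lfloor d/2\rfloor$ with linking number $1$, and put $C=\Sigma_0\times\Sigma_1$. Choose $f$ with first component $-1$ on $\Sigma_0$ and $1$ on $\Sigma_1$. We obtain a homeomorphism $\Phi$ that sends the two spheres to opposite sides of a hyperplane, so $\lambda_C(\Phi)=0$. But $\Phi$ induces a homeomorphism of the space of pairs of distinct points in $\R^d$, and $(x,y)\mapsto(x-y)/|x-y|$ is a homotopy equivalence from that space to $S^{d-1}$. Hence $\lambda_C(\Phi)=\lambda_C(\id)=1$, a contradiction.

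\emph{Case 2: $d=m$.} Now the approximating maps $g=\Phi\iota$ are injective.

If $m$ is even, let $\Sigma$ consist of two disjoint discs $D_0,D_1$ of dimension $m/2\le n$, and put $C=\partial(D_0\times D_1)$. Let $f$ map them diffeomorphically onto the unit discs of two complementary coordinate subspaces.

If $m$ is odd, take two disjoint discs $D_0,D_1$ of dimension $(m+1)/2\le n$. Let $\Sigma$ consist of their boundaries, and put $C=\partial D_0\times\partial D_1$. Let $f$ embed these spheres with linking number $1$.

In both cases $\lambda_C(f)=1$, so $\lambda_C(g)=1$ for $g$ close enough to $f$ on $\Sigma$. Since $g$ is injective, the map defining $\lambda_C(g)$ extends over the contractible set $D_0\times D_1$. So $\lambda_C(g)=0$, a contradiction.
\end{proof}

\subsection{Exact values of the minimal width}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
If $w_*(n,m)\ge\kappa(p)$, the upper bound of Theorem \ref{thm:upper} equals the first lower bound of Theorem \ref{thm:lower}. The statement about $H^1$ follows from $\kappa(2)=5$.
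\end{proof}

\begin{corollary}\label{cor:threshold}
Let $\sigma$ be admissible and nondecreasing, and let $d=\max\{n,m\}$. Exclude the case in which $d\ge4$ is even and $p=d/2$. Then $w_p(n,m)=d$ if and only if $n\ne m$ and either $d\ge\kappa(p)$ or $m>2n$. For scalar output, with the same exclusion,
\[
w_p(n,1)=\begin{cases}n& n\ge\kappa(p),\\ n+1& n<\kappa(p).\end{cases}
\]
\end{corollary}

\begin{proof}
If $n=m$, width $d$ fails by Theorem \ref{thm:lower}. Let $n\ne m$. If $d\ge\kappa(p)$, Theorem \ref{thm:exact} applies. If $m>2n$, embeddings of a disc containing $Q$ are $C^1$--dense by Whitney's theorem, and Propositions \ref{prop:disc} and \ref{prop:networks} show that width $m$ suffices. In the remaining cases $m\le2n$ and $d<\kappa(p)$. Outside the excluded case, the latter inequality forces $p>\lfloor d/2\rfloor$ or $d\le3$, so width $d$ fails by Theorem \ref{thm:lower}.

Finally, $w_p(n,1)\le n+1$ for every $p$. This follows by applying Proposition \ref{prop:networks} to the diffeomorphism $(x,t)\mapsto(t+f(x),x)$, for smooth $f$.
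\end{proof}

\begin{remark}
ReLU is not admissible, but Theorem \ref{thm:lower} applies to it. With one additional neuron per layer holding $\max\{0,y_2-b\}$, a ReLU network computes the piecewise affine shears of Lemma \ref{lem:ridge} on bounded sets. So if $w_*(n,m)\ge\kappa(p)$, the minimal width for ReLU is $w_*(n,m)$ or $w_*(n,m)+1$. We do not determine which.
\end{remark}

\begin{remark}
In the excluded case $d=2p$, the map $T$ in Step 4 of Proposition \ref{prop:skeleton} has curves of double points on the $p$--skeleton. Curves have positive $p$--capacity in a $p$--cell, so that argument breaks down. The obstruction breaks down as well, since Lemma \ref{lem:slice} fails in dimension $p$.
\end{remark}

\end{document}
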